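\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
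\DeclareMathOperator{\ord}{ord}

\title{Dual Invertible Polynomials and the Finest\\ Mirror Symmetric Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berglund--H\"ubsch--Henningson--Takahashi duality relates invertible polynomials equipped with groups of diagonal and permutation symmetries. W.~Ebeling and S.M.~Gusein-Zade showed that the Milnor fibres of dual non-degenerate pairs have the same reduced orbifold Euler characteristic, up to sign, when the permutation group is cyclic and satisfies their parity condition (PC). We construct a refinement of the orbifold Euler characteristic with values in a free abelian group of infinite rank, and prove that it has this symmetry for every permutation group with PC. The refinement is optimal: every rational additive invariant of orbifolds with this symmetry factors through it. If non-isolated critical points are allowed, the orbifold Euler characteristic remains symmetric and is, up to a factor, the only rational additive invariant which does.
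\end{abstract}

\section{Introduction}

Mirror symmetric varieties are expected to have equal Euler characteristics, up to sign. For orbifolds one has to say which Euler characteristic is meant. There are infinitely many independent additive topological invariants of orbifolds, since the value on a point with a given isotropy group may be prescribed freely. S.M.~Gusein-Zade, I.~Luengo, and A.~Melle-Hern\'andez \cite{GLM} assembled them into the universal Euler characteristic. The subject of this paper is the question which part of it is mirror symmetric.

We consider the duality of P.~Berglund, T.~H\"ubsch, and M.~Henningson \cite{BH2,BH1} in the non-abelian form proposed by A.~Takahashi and developed by W.~Ebeling and Gusein-Zade \cite{EG-IMRN} (BHHT duality). It starts from an invertible polynomial $f$ in $n$ variables, a group $G$ of diagonal symmetries, and a group $S$ of permutations of the variables. It transforms the pair $(f,G\rtimes S)$ into a pair $(\wt f,\wt G\rtimes S)$. Ebeling and Gusein-Zade conjectured that the reduced orbifold Euler characteristics of the Milnor fibres satisfy
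\begin{equation}\label{eq:intro}
\ochi^{\orb}(V_f,G\rtimes S)=(-1)^n\,\ochi^{\orb}\big(V_{\wt f},\wt G\rtimes S\big)
\end{equation}
whenever $f$ is non-degenerate and $S$ obeys a parity condition (PC).

They proved \eqref{eq:intro} for trivial $S$ in \cite{EG-MMJ}, for loop polynomials in \cite{EG-loop}, and for cyclic $S$ in \cite[Theorem~4.1]{EG}. In \cite{EG-levels} they extended the last result to groups in which all non-unit elements have cyclic centralizers. Isomorphisms of the state spaces of dual pairs were constructed by A.~Basalaev and A.~Ionov \cite{BI} for certain Fermat polynomials, and by A.~Clawson et al.\ \cite{CJMPW} under conditions which hold for $S$ of odd prime order.

Here we strengthen \eqref{eq:intro} by replacing the invariant. We apply the little group method to the isotropy groups for as long as this is possible, and record the groups and the $2$-cocycles which remain. The result, which we call the \emph{primitive Euler characteristic}, lies in a free abelian group of infinite rank. The orbifold Euler characteristic is one linear combination of its coordinates. We prove that each coordinate separately satisfies \eqref{eq:intro}, for all non-degenerate pairs with PC. We also prove \eqref{eq:intro} itself for all pairs with PC, without the non-degeneracy assumption (Theorem~\ref{thm:sym}).

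We then show that neither statement can be improved within rational additive invariants (Theorem~\ref{thm:class}). Those which are symmetric for the non-degenerate pairs are exactly the linear functions of the primitive Euler characteristic. Those which are symmetric for all pairs are exactly the multiples of the orbifold Euler characteristic. For non-degenerate pairs we also describe the symmetric invariants with values in an arbitrary abelian group, by explicit relations.

The decomposition of the Milnor fibre along coordinate tori is taken from \cite{EG-IMRN,EG}. The uniqueness of the outcome of the little group method (Proposition~\ref{prop:pi}) is a variant of the theorem of E.~Dade and M.~Loukaki \cite{DL} on linear limits of characters; we give a direct proof. Propositions~\ref{prop:finite} and~\ref{prop:torus} are numerical forms of equivariant T-duality, cf.\ \cite{GT,Sch}.

\section{Invertible polynomials and dual pairs}

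Let $X$ and $Y$ be sets with $n\ge1$ elements, and let $E=(E_{ji})_{j\in Y,\,i\in X}$ be a matrix of non-negative integers with $\det E\ne0$. It defines an \emph{invertible polynomial} on $\CC^X$ and its \emph{transpose} on $\CC^Y$:
\[
f=\sum_{j\in Y}\prod_{i\in X}x_i^{E_{ji}},\qquad \wt f=\sum_{i\in X}\prod_{j\in Y}y_j^{E_{ji}}.
\]
The critical points need not be isolated. The \emph{Milnor fibre} is $V_f=f^{-1}(1)$.

We identify $\TT=\RR/\ZZ$ with the unit circle, write $C_m\subset\TT$ for the subgroup of order $m$, and put $M^*=\Hom(M,\TT)$ for a finite abelian group $M$. The groups of diagonal symmetries are
\[
G_f=\Ker\big(E\colon\TT^X\to\TT^Y\big),\qquad G_{\wt f}=\Ker\big(E^t\colon\TT^Y\to\TT^X\big).
\]
Both have order $|\det E|$. The form $\eta^tE\theta$, computed on real lifts, is a perfect pairing $G_{\wt f}\times G_f\to\TT$. The annihilator of a subgroup $G\subset G_f$ is denoted by $\wt G$.

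Let $S$ be a group of permutations of $X$ which preserves $f$ and $G$. It permutes the monomials of $f$, hence acts on $Y$, and it preserves $\wt f$ and $\wt G$. The pair $(\wt f,\wt G\rtimes S)$ is the \emph{BHHT dual} of $(f,G\rtimes S)$. The $S$-sets $X$ and $Y$ need not be isomorphic. However, $E\colon\RR^X\to\RR^Y$ is an equivariant isomorphism, so $|X/T|=|Y/T|$ for each subgroup $T\subset S$. The \emph{parity condition} (PC) of \cite{EG-IMRN} reads
\[
|X/T|\equiv n \pmod 2\qquad\text{for all subgroups }T\subset S.
\]

We call $(f,G\rtimes S)$ \emph{non-degenerate} if it satisfies the standing assumptions of \cite{EG}. Thus $f$ has an isolated critical point and is a Sebastiani--Thom sum of chains $x_1^{p_1}x_2+\dots+x_{m-1}^{p_{m-1}}x_m+x_m^{p_m}$ and loops $x_1^{p_1}x_2+\dots+x_m^{p_m}x_1$ (see \cite{KS}), and an element of $S$ mapping a loop to itself rotates it. Assign to $x_i$ the monomial starting with $x_i^{p_i}$, first in one summand from each $S$-orbit and then by translation. This gives the only consequence of non-degeneracy that we need:
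\begin{equation}\label{eq:N}
\text{one can identify the $S$-sets $X$ and $Y$ so that $E_{ii}>0$ for all $i$.}
\end{equation}

\section{Additive invariants and the primitive Euler characteristic}

All spaces and actions below are semialgebraic, and $\chi$ is the Euler characteristic with compact support. Let a finite group $K$ act on $Z$. Denote by $Z^{([H])}$ the set of points with isotropy group conjugate to $H$. The equivariant Euler characteristic
\[
\chi^K(Z)=\sum_{[H]}\chi\big(Z^{([H])}/K\big)\,[K/H]
\]
is an element of the Burnside ring of $K$. It is the unique element whose number of $H$-fixed points is $\chi(Z^H)$ for every subgroup $H$ (see \cite{tD}).

Let $\cR$ be the free abelian group on the isomorphism classes $[H]$ of finite groups. The \emph{universal Euler characteristic} $\chi^{\un}(Z,K)\in\cR$ is the image of $\chi^K(Z)$ under $[K/H]\mapsto[H]$. It is additive and does not change under induction to a larger group. Every topological invariant with these two properties and with values in an abelian group $W$ is $\lambda\circ\chi^{\un}$ for a unique homomorphism $\lambda\colon\cR\to W$ \cite[Theorem~2]{GLM}. We therefore call such homomorphisms \emph{additive invariants}, and write
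\[
\lambda(Z,K)=\lambda\big(\chi^{\un}(Z,K)\big),\qquad \overline\lambda(Z,K)=\lambda(Z,K)-\lambda[K].
\]
For the orbifold Euler characteristic
\[
\chi^{\orb}(Z,K)=\frac1{|K|}\sum_{gh=hg}\chi\big(Z^{\langle g,h\rangle}\big),
\]
the value on $[K]$ is the number of conjugacy classes of $K$.

A \emph{twisted group} is a central extension $1\to\TT\to\wh K\to K\to1$ with $K$ finite. Isomorphisms are required to be the identity on $\TT$. We denote the isomorphism class by $[\wh K]$ or by $[K,\alpha]$, where $\alpha\in H^2(K,\TT)$ is the class of the extension. Let $\wh\cR$ be the free abelian group on these classes. We embed $\cR$ in it by $[K]=[K,0]$.

A subgroup $A\subset K$ is \emph{isotropic} if its preimage $\wh A$ is abelian. Equivalently, $A$ is abelian and $\alpha|_A=0$. In this case let $\Xi(A)$ be the set of characters $\wh A\to\TT$ which are the identity on $\TT$. It is a principal homogeneous space of $A^*$. If $A$ is also normal, then $K$ acts on $\Xi(A)$, and $A$ acts trivially. For $\xi\in\Xi(A)$ with stabilizer $K_\xi$, the group $\wh K_\xi/\Ker\xi$ is a central extension of $K_\xi/A$ by $\TT$. The \emph{reduction along $A$} is
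\[
r_A[\wh K]=\sum_{\xi\in\Xi(A)/K}\big[\wh K_\xi/\Ker\xi\big]\in\wh\cR.
\]

\begin{Definition}
A twisted group is \emph{primitive} if it has no non-trivial isotropic normal subgroup. The subgroup of $\wh\cR$ freely generated by the primitive classes is denoted by $\cP$.
\end{Definition}

For instance, the trivial group is primitive, and so is $[K,\alpha]$ for every non-abelian simple $K$ and every $\alpha$.

\begin{Proposition}\label{prop:pi}
There is a unique homomorphism $\pi\colon\wh\cR\to\cP$ which is the identity on $\cP$ and satisfies $\pi[\wh K]=\pi r_A[\wh K]$ for all $\wh K$ and all isotropic normal subgroups $A$.
\end{Proposition}

\begin{proof}
We define $\pi[\wh K]$ by induction on $|K|$. Uniqueness is clear. For existence we must show that $\pi r_A[\wh K]$ is the same for all non-trivial isotropic normal subgroups $A$.

Let $A\subset A'$ be two of them. For $\xi\in\Xi(A)$, the subgroup $A'/A$ of $K_\xi/A$ is normal and isotropic, and $\Xi(A'/A)$ is the set of extensions of $\xi$ to $\wh{A'}$. Hence
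\[
r_{A'}[\wh K]=\sum_{\xi\in\Xi(A)/K}r_{A'/A}\big[\wh K_\xi/\Ker\xi\big],
\]
and $\pi r_{A'}[\wh K]=\pi r_A[\wh K]$ by induction.

It remains to compare two distinct isotropic minimal normal subgroups $A$ and $B$. They commute in $K$, so the commutator in $\wh K$ is a $K$-invariant bilinear pairing $A\times B\to\TT$. Its two kernels are normal in $K$. Therefore it is either trivial or perfect. If it is trivial, then $AB$ is isotropic and the previous paragraph applies.

If it is perfect, then $B$ acts simply transitively on $\Xi(A)$, and $A$ acts simply transitively on $\Xi(B)$. Choose $\xi\in\Xi(A)$ and $\eta\in\Xi(B)$, and put $L=K_\xi\cap K_\eta$. The action of $K_\xi$ on $\Xi(B)$ shows that $K_\xi=A\rtimes L$. Thus $\wh L\to\wh K_\xi/\Ker\xi$ is an isomorphism and $r_A[\wh K]=[\wh L]$. By symmetry $r_B[\wh K]=[\wh L]$.
\end{proof}

\begin{Definition}
The \emph{primitive Euler characteristic} is $\chi^{\pr}(Z,K)=\pi\big(\chi^{\un}(Z,K)\big)\in\cP$.
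\end{Definition}

Let $k[\wh K]$ be the number of irreducible representations of $\wh K$ on which the circle $\TT$ acts by scalar multiplication. By Clifford's theorem, each of them lies over a single orbit in $\Xi(A)$. Those lying over $\xi$ correspond bijectively, by induction, to the irreducible representations of $\wh K_\xi$ on which $\wh A$ acts through $\xi$. Hence $k\,r_A[\wh K]=k[\wh K]$, so $k\circ\pi=k$ and
\begin{equation}\label{eq:k}
\chi^{\orb}=k\circ\chi^{\pr}.
\end{equation}

We now describe the relations in $\cR$ which are responsible for the symmetry. Let $T$ be a finite group and $\varphi\colon P\to Q$ a homomorphism of finite $T$-modules. The group $P\rtimes T$ acts on $Q$ by $(x,t)y=\varphi(x)+ty$. Put
\[
[\varphi]_T=\chi^{\un}(Q,P\rtimes T)\in\cR.
\]
The orbits of this action correspond to the $T$-orbits in $\Coker\varphi$. The isotropy group of a point over $b\in\Coker\varphi$ is an extension of $T_b$ by $\Ker\varphi$.

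Regard $\varphi$ as a two-term complex. Call two such complexes \emph{equivalent} if they are connected by a chain of morphisms inducing isomorphisms of the kernels and of the cokernels. By the above, $[\varphi]_T$ depends only on the equivalence class. Equivalence is compatible with direct sums and with passing to the dual $\varphi^*\colon Q^*\to P^*$.

\begin{Proposition}\label{prop:finite}
One has $\pi[\varphi]_T=\pi[\varphi^*]_T$.
\end{Proposition}

\begin{proof}
Let $A=\Ker\varphi$ and $B=\Coker\varphi$, so that $\Ker\varphi^*=B^*$ and $\Coker\varphi^*=A^*$. Let $(b,\xi)\in B\times A^*$ have stabilizer $U\subset T$. Choose lifts $y\in Q$ of $b$ and $\zeta\in P^*$ of $\xi$. For $t\in U$ choose $x_t\in P$ and $\eta_t\in Q^*$ with
\begin{equation}\label{eq:lifts}
\varphi(x_t)=y-ty,\qquad \varphi^*(\eta_t)=\zeta-t\zeta.
\end{equation}
Then $(x_t,t)$ fixes $y$ and $(\eta_t,t)$ fixes $\zeta$. Reduce the summands of $[\varphi]_T$ along $A$ and those of $[\varphi^*]_T$ along $B^*$. The results are $\sum[U,c]$ and $\sum[U,c^*]$, where both sums run over $(B\times A^*)/T$ and the cocycles are
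\[
c(s,t)=\langle\zeta,x_s+sx_t-x_{st}\rangle,\qquad c^*(s,t)=\langle\eta_s+s\eta_t-\eta_{st},y\rangle.
\]
Subtracting from $c$ the coboundary of $t\mapsto\langle\zeta,x_t\rangle$, we get
\[
\langle\zeta-s\zeta,sx_t\rangle=\langle\eta_s,s\varphi(x_t)\rangle=\langle\eta_s,sy-sty\rangle.
\]
In $c^*$ we may replace $y$ by $sty$, since $\eta_s+s\eta_t-\eta_{st}\in B^*$ and $st$ fixes $b$. Subtracting the coboundary of $t\mapsto\langle\eta_t,ty\rangle$ then leaves $\langle\eta_s,sty-sy\rangle$. Thus $c^*$ is cohomologous to $-c$, which is the cocycle $c$ attached to $(b,-\xi)$. The involution $(b,\xi)\mapsto(b,-\xi)$ therefore identifies the two sums.
\end{proof}

\section{Fixed point sets in the Milnor fibre}

For a pair $(f,G\rtimes S)$ put
\[
\Delta(f,G\rtimes S)=(-1)^n\,\ochi^{\un}\big(V_{\wt f},\wt G\rtimes S\big)-\ochi^{\un}(V_f,G\rtimes S)\in\cR.
\]
An additive invariant is \emph{symmetric} for this pair if it vanishes on $\Delta(f,G\rtimes S)$. In this section we compute this element.

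For $I\subset X$, let $S^I\subset S$ be its stabilizer. Let $V_f^I$ be the part of $V_f$ where exactly the coordinates from $I$ are non-zero. Let $J=J(I)\subset Y$ be the set of monomials involving only variables from $I$. The submatrix $E_{JI}$ has linearly independent rows. Put
\[
Z_I=\Ker\big(E_{JI}\colon\TT^I\to\TT^J\big).
\]
The coordinate projection gives a homomorphism $\varphi_I\colon G\to Z_I$. The group $G\rtimes S^I$ acts on $Z_I$ by $(g,\sigma)\theta=\varphi_I(g)+\sigma\theta$. For a subgroup $T\subset S^I$, the map $(\RR^I)^T\to(\RR^J)^T$ is surjective, and so the compact group $Z_I^T$ has dimension
\[
\delta_I(T)=|I/T|-|J/T|\ge0.
\]

\begin{Proposition}\label{prop:fixed}
Let $I\ne\varnothing$, and let $H\subset G\rtimes S^I$ be a subgroup with image $T$ in $S^I$. Then
\[
-\chi\big((V_f^I)^H\big)=(-1)^{|J/T|}\chi\big(Z_I^H\big)=(-1)^{|I/T|}\chi\big(Z_I^H\big).
\]
These numbers vanish if $\delta_I(T)>0$.
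\end{Proposition}

\begin{proof}
Both $V_f^I$ and $Z_I$ lie in $(\CC^*)^I$. We may assume that the fixed point set $\Phi$ of $H$ in this torus is non-empty. It is then a coset of the subtorus $((\CC^*)^I)^T\cong(\CC^*)^{I/T}$. The monomials from $J$ define a map $\mu\colon\Phi\to((\CC^*)^J)^T\cong(\CC^*)^{J/T}$, which is a translate of a surjective homomorphism of tori. One has $(V_f^I)^H=\mu^{-1}(\Pi)$, where
\[
\Pi=\Big\{y\in(\CC^*)^{J/T}\colon\sum_{o\in J/T}|o|\,y_o=1\Big\}.
\]
If $\delta_I(T)>0$, the fibres of $\mu$ have Euler characteristic zero. So does $Z_I^H$, which is empty or a coset of $Z_I^T$. If $\delta_I(T)=0$, then $\mu$ is a finite covering. It is injective on absolute values, so its fibre over $(1,\dots,1)$ is $Z_I^H$. Finally, $\Pi$ is the complement of $\ell=|J/T|\ge1$ hyperplanes in general position in $\CC^{\ell-1}$, whence $\chi(\Pi)=(-1)^{\ell-1}$.
\end{proof}

Call $I$ \emph{closed} if each variable from $I$ occurs in a monomial from $J(I)$. If only the variables from $I'\subsetneq I$ occur, then $|I/T|>|I'/T|\ge|J/T|$ for all $T\subset S^I$. Hence only closed sets contribute to $\chi^{\un}(V_f,G\rtimes S)$. The pairs $(I,J(I))$ with $I$ closed are characterized by
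\[
J=\{j\colon E_{ji}=0\text{ for all }i\in X\setminus I\},\qquad X\setminus I=\{i\colon E_{ji}=0\text{ for all }j\in J\}.
\]
These conditions are symmetric under transposition. Therefore $I\mapsto Y\setminus J(I)$ is an $S$-equivariant bijection between the closed sets of $f$ and those of $\wt f$, and the set of monomials attached to $Y\setminus J$ is $X\setminus I$. Let $\wt Z_I\subset\TT^{Y\setminus J}$ be the corresponding group for $\wt f$. Since $|X/T|=|Y/T|$, the number $\delta_I(T)$ is the same on both sides.

\begin{Proposition}\label{prop:Delta}
Let $S$ satisfy PC. Write $\chi^{S^I}(\RR^{J(I)})=\sum_{[T]}a_{I,T}[S^I/T]$. Then
\begin{equation}\label{eq:Delta}
\Delta(f,G\rtimes S)=\sum_{[I]}\sum_{[T]}a_{I,T}\,\Delta_{I,T},\qquad
\Delta_{I,T}=\chi^{\un}(Z_I,G\rtimes T)-\chi^{\un}\big(\wt Z_I,\wt G\rtimes T\big),
\end{equation}
where $[I]$ runs over the $S$-orbits of closed sets, including $\varnothing$. Moreover:
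\begin{enumerate}\itemsep=0pt
\item[1)] $a_{I,S^I}=(-1)^{|J(I)/S^I|}$;
\item[2)] if $|I|=|J(I)|$, then $\Delta_{I,T}=[\varphi_I]_T-[\varphi_I^*]_T$;
\item[3)] if the pair is non-degenerate and $|I|\ne|J(I)|$, then $\Delta_{I,T}=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The union of the $S$-translates of $V_f^I$ is induced from the $G\rtimes S^I$-space $V_f^I$, and $Z_\varnothing$ is a point. So Proposition~\ref{prop:fixed} gives
\[
-\ochi^{\un}(V_f,G\rtimes S)=\sum_{[I]}\chi^{\un}\big(\RR^J\times Z_I,G\rtimes S^I\big)=\sum_{[I]}\sum_{[T]}a_{I,T}\,\chi^{\un}(Z_I,G\rtimes T).
\]
For $\wt f$ we use the last expression in Proposition~\ref{prop:fixed} and obtain the spaces $\RR^{Y\setminus J}\times\wt Z_I$. By PC, $|(Y\setminus J)/T|\equiv n+|J/T|\pmod2$ for all $T\subset S^I$. This means that $\chi^{S^I}(\RR^{Y\setminus J})=(-1)^n\chi^{S^I}(\RR^J)$, and \eqref{eq:Delta} follows. Counting the fixed points of $S^I$ gives 1).

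In case 2), $E$ is block triangular with non-singular diagonal blocks. Thus $Z_I=G_f/H$ and $\wt Z_I=G_{\wt f}/H'$, where $H=G_f\cap\TT^{X\setminus I}$ and $H'=G_{\wt f}\cap\TT^J$. These two subgroups are orthogonal, because $E_{ji}=0$ for $j\in J$, $i\notin I$. Their orders are the absolute values of the determinants of the two blocks. Hence $H'=\wt H$, and $\wt G\to G_{\wt f}/\wt H$ is dual to $H\to G_f/G$. The latter complex is equivalent to $\varphi_I\colon G\to G_f/H$, since both are quotients of the addition map $G\oplus H\to G_f$ by acyclic subcomplexes.

In case 3), \eqref{eq:N} shows that $J(I)$ is a proper $S^I$-invariant subset of $I$. So $\delta_I$ is positive on all subgroups, and both terms of $\Delta_{I,T}$ vanish by Proposition~\ref{prop:fixed}.
\end{proof}

\section{Symmetry for arbitrary permutation groups with PC}

\begin{Theorem}\label{thm:sym}
Let $(f,G\rtimes S)$ and $(\wt f,\wt G\rtimes S)$ be BHHT dual pairs, and let $S$ satisfy PC.
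\begin{enumerate}\itemsep=0pt
\item[1)] If $(f,G\rtimes S)$ is non-degenerate, then
\[
\ochi^{\pr}(V_f,G\rtimes S)=(-1)^n\,\ochi^{\pr}\big(V_{\wt f},\wt G\rtimes S\big)\quad\text{in }\cP.
\]
\item[2)] For an arbitrary invertible polynomial $f$,
\[
\ochi^{\orb}(V_f,G\rtimes S)=(-1)^n\,\ochi^{\orb}\big(V_{\wt f},\wt G\rtimes S\big).
\]
\end{enumerate}
\end{Theorem}

For a degenerate polynomial, a group $Z_I$ of positive dimension may have finite fixed point sets and then contributes to \eqref{eq:Delta}. The next statement deals with these terms.

\begin{Proposition}\label{prop:torus}
For every closed set $I$ and every subgroup $T\subset S^I$,
\[
\chi^{\orb}(Z_I,G\rtimes T)=\chi^{\orb}\big(\wt Z_I,\wt G\rtimes T\big).
\]
\end{Proposition}

\begin{proof}
The left hand side is $|T|^{-1}\sum z(\sigma,\tau)$, summed over commuting $\sigma,\tau\in T$, where
\[
z(\sigma,\tau)=\frac1{|G|}\sum_{\substack{g,h\in G\\ (\sigma-1)h=(\tau-1)g}}\chi\big(Z_I^{\langle(g,\sigma),(h,\tau)\rangle}\big).
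\]
Define $\wt z$ in the same way for the dual pair. We show that $z(\sigma,\tau)=\wt z(\sigma^{-1},\tau^{-1})$. Let $U=\langle\sigma,\tau\rangle$. If $\delta_I(U)>0$, both numbers vanish. So let $\delta_I(U)=0$.

For a complex $M$ of $U$-modules, let $\Kos(M)$ be the total complex of
\[
M\xrightarrow{\ x\mapsto((\sigma-1)x,\,(\tau-1)x)\ }M\oplus M\xrightarrow{\ (x,y)\mapsto(\sigma-1)y-(\tau-1)x\ }M,
\]
with the three terms placed in degrees $0,1,2$. This functor is exact and preserves quasi-isomorphisms. The number $|G|\,z(\sigma,\tau)$ counts the triples $(g,h,\theta)\in G^2\times Z_I$ with
\[
(\sigma-1)h=(\tau-1)g,\qquad\varphi_I(g)=(1-\sigma)\theta,\qquad\varphi_I(h)=(1-\tau)\theta.
\]
Up to the sign of $\theta$, these are the $1$-cocycles of $\Kos(G\to Z_I)$, where $G$ is in degree $0$. The degree $0$ term of this complex is $G$. Hence $z(\sigma,\tau)$ is the ratio $|H^1|/|H^0|$ of the orders of its cohomology groups.

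Let $N\subset\RR^X$ be the preimage of $G$. Consider the complex of lattices
\[
L=\big(\ZZ^{X\setminus I}\to N\to\ZZ^J\big)
\]
in degrees $0,1,2$, with maps the inclusion and $\theta\mapsto(E\theta)_J$. The complex $G\oplus\TT^{X\setminus I}\to\TT^X\to\TT^J$ maps with acyclic kernels onto both
\[
L\otimes\TT=\big(\TT^{X\setminus I}\to\TT^X/G\to\TT^J\big)\qquad\text{and}\qquad\big(G\to\TT^I\to\TT^J\big).
\]
The second of these contains $G\to Z_I$ with acyclic quotient. Put $D=\Kos(L)$. We obtain
\begin{equation}\label{eq:z}
z(\sigma,\tau)=|H^1(D\otimes\TT)|\,/\,|H^0(D\otimes\TT)|.
\end{equation}

We claim that the orders $h_i=|H^i(D)|$ are finite and satisfy
\begin{equation}\label{eq:h}
h_0h_2h_4=h_1h_3.
\end{equation}
The only cohomology of $L\otimes\RR$ is $\Ker(\RR^I\to\RR^J)$, and it has no non-zero $U$-invariant vectors. Let $L'\subset L$ be the subcomplex fixed by $\sigma$, and $L''=L/L'$. As $\sigma$ has finite order, $\tau-1$ is invertible on $H^*(L'\otimes\RR)=H^*(L\otimes\RR)^\sigma$, and $\sigma-1$ is invertible on $L''\otimes\RR$. So the cone of $\tau-1$ on $L'$ and the cone of $\sigma-1$ on $L''$ have finite cohomology. Up to a shift, $\Kos(L')$ and $\Kos(L'')$ are cones of endomorphisms of these two complexes. Therefore their cohomology groups are finite, and the alternating products of the orders equal $1$. The long exact sequence proves the claim.

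In particular $D\otimes\RR$ is acyclic. Thus $h_0=1$ and $H^i(D\otimes\TT)\cong H^{i+1}(D)$, and \eqref{eq:z} becomes $z(\sigma,\tau)=h_2/h_1$.

The preimage $\wt N\subset\RR^Y$ of $\wt G$ is the lattice dual to $N$ under $\eta^tE\theta$. Hence the complex $\wt L=(\ZZ^J\to\wt N\to\ZZ^{X\setminus I})$ of the dual pair is $\Hom(L,\ZZ)$, regraded by $i\mapsto2-i$. The transposes of $\sigma,\tau$ are $\sigma^{-1},\tau^{-1}$. By the self-duality of the Koszul complex, the complex $\wt D$ built from $\wt L$ and $(\sigma^{-1},\tau^{-1})$ is isomorphic to $\Hom(D,\ZZ)$, regraded by $i\mapsto4-i$. So $H^i(\wt D\otimes\TT)\cong H^{4-i}(D)^*$. Now \eqref{eq:z} for the dual pair gives $\wt z(\sigma^{-1},\tau^{-1})=h_3/h_4$, which equals $h_2/h_1$ by \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
For a non-degenerate pair, Proposition~\ref{prop:Delta} expresses $\Delta(f,G\rtimes S)$ as an integer combination of elements $[\varphi]_T-[\varphi^*]_T$. These lie in the kernel of $\pi$ by Proposition~\ref{prop:finite}. For an arbitrary pair, $\chi^{\orb}$ vanishes on each term of \eqref{eq:Delta} by Proposition~\ref{prop:torus}.
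\end{proof}

\begin{Remark}
Each part of Theorem~\ref{thm:sym} contains \cite[Theorem~4.1]{EG} and the conjecture \eqref{eq:intro}; for the first part, apply \eqref{eq:k}.
\end{Remark}

\section{Classification of symmetric invariants}

\begin{Theorem}\label{thm:class}
Let $\lambda\colon\cR\to W$ be an additive invariant with values in an abelian group.
\begin{enumerate}\itemsep=0pt
\item[1)] The invariant $\lambda$ is symmetric for all non-degenerate pairs with PC if and only if
\begin{equation}\label{eq:D}
\lambda[\varphi]_T=\lambda[\varphi^*]_T
\end{equation}
for all finite groups $T$ and all homomorphisms $\varphi$ of finite $T$-modules.
\end{enumerate}
Suppose now that $W$ is a vector space over $\QQ$.
\begin{enumerate}\itemsep=0pt
\item[2)] The invariant $\lambda$ is symmetric for all non-degenerate pairs with PC if and only if $\lambda=\nu\circ\chi^{\pr}$ for a homomorphism $\nu\colon\cP\to W$.
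\item[3)] The invariant $\lambda$ is symmetric for all pairs with PC if and only if $\lambda=\chi^{\orb}\cdot\lambda[1]$.
\end{enumerate}
\end{Theorem}

The element $\Delta(f,G\rtimes S)$ is an alternating sum over many strata, and PC restricts the number of variables. Our first task is to isolate a single stratum.

\begin{Proposition}\label{prop:isolate}
If $\lambda$ is symmetric for all non-degenerate pairs with PC, then \eqref{eq:D} holds.
\end{Proposition}

\begin{proof}
We use induction on $|T|$, so \eqref{eq:D} is known for the proper subgroups of $T$. The equivalence classes of homomorphisms of finite $T$-modules form a commutative monoid under direct sum. We write it multiplicatively and let $\cB$ be its monoid ring over $\ZZ$. The formula $d(\varphi)=\lambda[\varphi]_T-\lambda[\varphi^*]_T$ defines an additive map $d\colon\cB\to W$. We have to show that $d=0$.

\emph{Step 1: a quadratic relation.} For an integer $p\ge2$ let $F=(\ZZ/p)[T]$. This module is self-dual and has $p$ invariant elements. Put $u=u_p=(0\to F)$ and $v=v_p=(F\to0)$, so that $u^*=v$. For any $\psi$ one has $[\psi u]_T=\sum_{x\in F/T}[\psi]_{T_x}$, and likewise for $u^2$ and $F^2$. By induction, only the invariant elements contribute to the differences, and so
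\[
\lambda[\psi u]_T-\lambda[\psi^*u]_T=p\,d(\psi),\qquad\lambda[\psi u^2]_T-\lambda[\psi^*u^2]_T=p^2d(\psi).
\]
Add the first equation for $\psi=\varphi u$ and for $\psi=\varphi v$, and subtract the second one for $\psi=\varphi$. The result is $d(\varphi uv)=p\,d(\varphi u)+p\,d(\varphi v)-p^2d(\varphi)$. Hence $d$ vanishes on the ideal generated by all the elements $(u_p-p)(v_p-p)$. We replace $\cB$ by the quotient ring. In it
\begin{equation}\label{eq:unit}
(p-1)^2=(p-1)(u_p-1)+(p-1)(v_p-1)-(u_p-1)(v_p-1).
\end{equation}

\emph{Step 2: removing the parity restriction.} Let $f_0$ be a sum of chains and loops with all $p_i\ge2$, in $r\ge0$ variables. Let $f$ be the Sebastiani--Thom sum of $|T|$ copies of $f_0$, permuted regularly by $T$. For a $T$-invariant subgroup $G\subset G_f$ put
\[
\Theta(f_0,G)=\sum_I(-1)^{|I/T|}\varphi_I\in\cB,
\]
where $I$ runs over the $T$-invariant sets with $|J(I)|=|I|$. By \eqref{eq:N}, these sets satisfy $J(I)=I$ and are closed. The elements $\Theta$ multiply under Sebastiani--Thom sums, so their integer combinations form a subring $\cA\subset\cB$ with unit. It contains $\Theta(x^p,0)=1-u_p$ and $\Theta(x^p,G_f)=v_p-1$.

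Let $\cA^{\mathrm{ev}}$ be the span of the elements $\Theta$ with $r$ even and positive. For such $r$ the pair $(f,G\rtimes T)$ satisfies PC. Proposition~\ref{prop:Delta} and the induction hypothesis give $d(\Theta(f_0,G))=\lambda(\Delta(f,G\rtimes T))=0$. Thus $d(\cA^{\mathrm{ev}})=0$. For $r=2$ one finds:
\[
\begin{array}{c|cccc}
f_0&x^2+y^3&x^2y+y^3&x^3y+y^2&x^2y+y^2x\\ \hline
\Theta(f_0,0)&1-u_2-u_3+u_6&1-u_3+u_6&1-u_2+u_6&1+u_3\\
\Theta(f_0,G_f)&1-v_2-v_3+v_6&1-v_2+v_6&1-v_3+v_6&1+v_3
\end{array}
\]
The integer combinations of these entries include $1$, $u_2$, and $v_2$. So each of $u_2-1$ and $v_2-1$ can be written using only $r=1$, and also using only $r=2$. It follows that $(u_2-1)\cA$ and $(v_2-1)\cA$ lie in $\cA^{\mathrm{ev}}$. Now \eqref{eq:unit} with $p=2$ gives $\cA=\cA^{\mathrm{ev}}$, whence $d(\cA)=0$.

\emph{Step 3: separating the strata.} Fix $p$. Let $\cA_p$ be the set of elements of $\cB$ which belong to $\cA$ after multiplication by a power of $p-1$. It is an $\cA$-module. For a submodule $G\subset F^r$ and a set $M\subset\{1,\dots,r\}$, let $\psi_M\colon G\to F^M$ be the projection. For $0\le k\le r$ and $M_0\subset\{1,\dots,k\}$ put
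\[
\Theta_{k,M_0}(G)=\sum_{M\cap\{1,\dots,k\}=M_0}(-1)^{|M|}\psi_M.
\]
We prove that $\Theta_{k,M_0}(G)\in\cA_p$ by induction on $k$, for all $r$, $G$, and $M_0$ at once. For $k=0$ this element is $\Theta(x_1^p+\dots+x_r^p,G)$.

Let $k\ge1$ and $M_0\subset\{1,\dots,k-1\}$. Put $a=\Theta_{k,M_0}(G)$ and $b=\Theta_{k,M_0\cup\{k\}}(G)$. Then $a+b=\Theta_{k-1,M_0}(G)\in\cA_p$. By analogy with the parallel and series extensions of a matroid, consider the following submodules of $F^{r+1}$:
\[
G'=\{(g_1,\dots,g_r,g_k)\colon g\in G\},\qquad G''=\{(g_1,\dots,g_k-h,\dots,g_r,h)\colon g\in G,\ h\in F\}.
\]
Sort the subsets of $\{1,\dots,r+1\}$ according to whether they contain none, one, or both of $k$ and $r+1$. Since the identity map of $F$ is equivalent to $0\to0$, this gives
\[
\Theta_{k-1,M_0}(G')=a+2b-ub,\qquad\Theta_{k-1,M_0}(G'')=va-2a-b.
\]
Both elements lie in $\cA_p$. Hence so do $(u-1)b$, $(v-1)a$, and $(v-1)b=(v-1)(a+b)-(v-1)a$. By \eqref{eq:unit}, $(p-1)^2b\in\cA_p$. So $b\in\cA_p$, and then $a\in\cA_p$. This completes the induction on $k$. For $k=r$ we get $\psi_M\in\cA_p$ for every $M$.

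\emph{Step 4.} Let $\varphi\colon P\to Q$ be arbitrary, and let $p\ge2$ annihilate $P$ and $Q$. Choose a surjection $F^k\to Q$ and put $G=P\times_QF^k$. Then $G\to F^k$ is equivalent to $\varphi$. Dualizing a surjection $F^l\to G^*$, we get an embedding $G\to F^l$. The two maps realize $G$ as a submodule of $F^{k+l}$, with $G\to F^k$ as a coordinate projection. By Steps 2 and 3, $d(\varphi)$ is annihilated by a power of $p-1$. The same holds for $p'=p(p-1)$ in place of $p$. Since $p-1$ and $p'-1$ are coprime, $d(\varphi)=0$.
\end{proof}

\begin{Proposition}\label{prop:factor}
If $W$ is a vector space over $\QQ$ and $\lambda$ satisfies \eqref{eq:D}, then $\lambda=\nu\circ\pi|_{\cR}$ for a homomorphism $\nu\colon\cP\to W$.
\end{Proposition}

\begin{proof}
Let $T$ be a group of order $m$ and $\alpha\in H^2(T,\TT)$. Since $m\alpha=0$, the class $\alpha$ is represented by a cocycle with values in $C_m$. Let $T^\alpha$ be the central extension of $T$ by $C_{m^2}$ defined by this cocycle. If two such cocycles differ by the coboundary of $w\colon T\to\TT$, then $mw$ is a homomorphism, so $m^2w=0$. Hence $T^\alpha$ is well defined. Multiplication by an integer prime to $m$ is an automorphism of $C_{m^2}$. Therefore the isomorphism class of $T^\alpha$ depends only on the cyclic group $\langle\alpha\rangle$. The same is true for the primitivity of $[T,\alpha]$.

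Reduction along $C_{m^2}$ gives
\[
\pi[T^\alpha]=\sum_{j\bmod m^2}\pi[T,j\alpha].
\]
Let $[T,\alpha]$ be primitive. The terms with $\langle j\alpha\rangle=\langle\alpha\rangle$ are the primitive classes $[T,j\alpha]$; let $s\ge1$ be their number. The sum $\Sigma$ of the other terms involves only primitive classes for which $(|T|,\ord\alpha)$ is lexicographically smaller. Define recursively $\nu[T,\alpha]=s^{-1}(\lambda[T^\alpha]-\nu(\Sigma))$. This value is the same for all generators of $\langle\alpha\rangle$. Consequently $\lambda'=\lambda-\nu\circ\pi$ vanishes on $[T^\alpha]$ for all primitive $[T,\alpha]$. It also satisfies \eqref{eq:D}, by Proposition~\ref{prop:finite}.

Suppose that $\lambda'\ne0$. Consider the groups $K$ with $\lambda'[K]\ne0$, together with an abelian normal subgroup $A$, possibly trivial. Put $T=K/A$, and let $\kappa\in H^2(T,A)$ be the class of the extension. Choose $(K,A)$ with $(|T|,\ord\kappa)$ lexicographically minimal, and let $m=|T|$. Then
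\begin{equation}\label{eq:Talpha}
\lambda'[T^\alpha]=0\qquad\text{for all }\alpha\in H^2(T,\TT).
\end{equation}
Indeed, if $[T,\alpha]$ is not primitive, the preimage of a non-trivial isotropic normal subgroup is an abelian normal subgroup of $T^\alpha$ of index less than $m$.

Embed $A$ into the coinduced module $P$ of all maps $T\to A$. As $H^2(T,P)=0$, the class $\kappa$ is the image of a $1$-cocycle $\gamma\colon T\to P/A$ under the connecting homomorphism. Let $T$ act on $\overline Q=P/A\oplus\ZZ$ by $t(x,b)=(tx-b\gamma(t),b)$. The element $e=\sum_tt(0,1)$ is invariant and has second coordinate $m$. Put
\[
Q=\overline Q/\ZZ me,\qquad Q_1=\overline Q/\ZZ e.
\]
The natural maps $\varphi\colon P\to Q$ and $P\to Q_1$ both have kernel $A$. Their cokernels are the trivial modules $\ZZ/m^2$ and $\ZZ/m$.

The isotropy group of $(0,b)\in Q$ consists of the $(x,t)$ with $x\equiv b\gamma(t)\bmod A$. It is the extension $K_b$ of $T$ by $A$ with class $b\kappa$. So $[\varphi]_T=\sum_{b\bmod m^2}[K_b]$. If $\ord(b\kappa)<\ord\kappa$, then $\lambda'[K_b]=0$ by minimality. Otherwise $b\kappa=b'\kappa$ for some $b'$ prime to $|A|$, and $K_b\cong K$. Thus $\lambda'[\varphi]_T$ is a positive multiple of $\lambda'[K]$ and is not zero.

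The summands of $[\varphi^*]_T$ are central extensions of the stabilizers $T_\xi$, $\xi\in A^*$, by $\Ker\varphi^*=C_{m^2}$. By minimality, $\lambda'$ vanishes on those with $T_\xi\ne T$. Let $T_\xi=T$. The groups $Q_1^*\subset Q^*$ have the same image in $P^*$, namely the annihilator of $A$. So the elements $\eta_t$ in \eqref{eq:lifts} can be chosen in $Q_1^*$. The cocycle $\eta_s+s\eta_t-\eta_{st}$ of the extension then takes values in $Q_1^*\cap\Ker\varphi^*=C_m$, and the extension is one of the groups $T^\alpha$. By \eqref{eq:Talpha}, $\lambda'[\varphi^*]_T=0$. This contradicts \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Part 1) follows from Propositions~\ref{prop:Delta} and~\ref{prop:isolate}. Part 2) follows from part 1) and Propositions~\ref{prop:finite} and~\ref{prop:factor}. Sufficiency in part 3) is contained in Theorem~\ref{thm:sym}.

Let $\lambda$ be symmetric for all pairs with PC. Subtracting $\chi^{\orb}\cdot\lambda[1]$, we may assume that $\lambda[1]=0$. By parts 1) and 2), $\lambda$ satisfies \eqref{eq:D} and factors through $\pi$. Suppose that $K$ is a group of minimal order with $\lambda[K]\ne0$. It is not abelian, since $\pi[K]=|K|\,[1]$ for abelian $K$. By minimality,
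\begin{equation}\label{eq:min}
\lambda(Z,K)=\chi(Z^K)\,\lambda[K]\qquad\text{for every $K$-space }Z.
\end{equation}

Take variables $x_k,y_k$ for $k\in K$ and one more variable $z$. Put
\begin{equation}\label{eq:fK}
f=\prod_{k}x_k^3+w\sum_{k}(x_kz+y_k),\qquad\text{where }w=z\prod_kx_ky_k.
\end{equation}
This polynomial has $2|K|+1$ monomials. To see that $\det E\ne0$, suppose that all of them have degree $0$ for some real weights. Then all $x_k$ have the same weight, which is $0$ by the first monomial. So $z$ and all $y_k$ have the weight $-\deg w$. Hence $\deg w=-(|K|+1)\deg w$, and all weights vanish.

Let $S=K$ act by left translation of the indices, and let $G=0$. A subgroup $T$ has $2[K:T]+1$ orbits on the variables, so PC holds. The closed sets are $\varnothing$, $X$, and $I=\{x_k\colon k\in K\}$. The invariant $\lambda$ vanishes on the terms of \eqref{eq:Delta} belonging to the first two, by \eqref{eq:D}. The set $J=J(I)$ consists of one monomial, so $\chi^K(\RR^J)=-[K/K]$. Therefore
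\begin{equation}\label{eq:tori}
\lambda(Z_I,K)=\lambda\big(\wt Z_I,G_{\wt f}\rtimes K\big).
\end{equation}
The group $K$ has $3|K|$ fixed points on $Z_I=\{\theta\in\TT^I\colon3\sum\theta_k=0\}$. By \eqref{eq:min}, the left hand side is $3|K|\,\lambda[K]$.

The map $E^t\colon\TT^Y\to\TT^X$ is surjective with kernel $G_{\wt f}$. The preimage of the subgroup $\TT^I$ is $\TT^J\times\wt Z_I$, and $\TT^J$ is mapped onto the diagonal circle in $\TT^I$ with kernel $C_3$. Hence $\wt Z_I/G_{\wt f}=\TT^I/\TT$ as a $K$-space. The isotropy group of a point of $\wt Z_I$ lying over $\theta\in\TT^I/\TT$ is a central extension of $K_\theta$ by $C_3$. The coordinate indexed by $J$ is a character of $G_{\wt f}\rtimes K$ which is faithful on $C_3$. So every character of $C_3$ extends to the isotropy group, and the reduction of this group along $C_3$ is $3[K_\theta]$. It follows that the right hand side of \eqref{eq:tori} is $3\lambda(\TT^I/\TT,K)$.

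A function $\theta\colon K\to\TT$ with $\theta(1)=0$ is translation invariant modulo constants if and only if it is a homomorphism. Thus \eqref{eq:min} and \eqref{eq:tori} give $|K|=|\Hom(K,\TT)|$. This is impossible for a non-abelian group.
\end{proof}

\begin{Remark}
For $|K|\ge2$, the polynomial \eqref{eq:fK} and its transpose are quasihomogeneous with positive weights. So part 3) remains true if one admits only such pairs.
\end{Remark}

\begin{Remark}
The proofs of parts 2) and 3) use division by integers. They apply to any torsion-free $W$ after tensoring with $\QQ$. For $W$ with torsion we have only the description in part 1). We do not decide whether there are further symmetric invariants of finite order.
\end{Remark}

\section{Examples}

We write $1$ for the class of the trivial group and $\mathfrak A_m$ for the alternating group. Cyclic subgroups are always isotropic. Hence $\chi^{\pr}(V_f,G\rtimes S)$ is a multiple of $1$, namely $\chi^{\orb}(V_f,G\rtimes S)$, when $S$ is supersolvable. This explains why the refinement is not visible for the cyclic groups of \cite{EG}. In the following table $\alpha$ is the non-zero class in $H^2(\,\cdot\,,\TT)\cong\ZZ/2$.
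\[
\begin{array}{c|ccccc}
K&S_3&\mathfrak A_4&\mathrm{SL}_2(\mathbb F_3)&\mathfrak A_5&\mathrm{SL}_2(\mathbb F_5)\\ \hline
\pi[K]&3&4&4+[\mathfrak A_4,\alpha]&[\mathfrak A_5]&[\mathfrak A_5]+[\mathfrak A_5,\alpha]\\
k[K]&3&4&7&5&9
\end{array}
\]

Let $K$ be any finite group. Let $f$ be the sum of the squares of $2|K|$ variables, permuted freely by $S=K$, and let $G=0$. Every fixed point set in $V_f$ is a smooth affine quadric of odd dimension and has Euler characteristic zero. So $\ochi^{\un}(V_f,K)=-[K]$. Distinct additive invariants therefore differ already on Milnor fibres of non-degenerate pairs with PC. In particular, the coefficients of the non-abelian simple groups give infinitely many linearly independent identities in Theorem~\ref{thm:sym}.

Let $f=\wt f=\sum_{i=1}^5(x_i^3+y_i^3)$ and $G=0$, and let $S=\mathfrak A_5$ permute the indices. If a subgroup $T$ has $\ell$ orbits on the indices, then $1-\chi(V_f^T)=4^\ell$. Thus $[S/S]-\chi^S(V_f)$ is the class of the $S$-set $\{1,2,3,4\}^5$. Listing its orbits, we find
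\[
-\ochi^{\un}(V_f,S)=4[\mathfrak A_5]+12\big([\mathfrak A_4]+[S_3]+[C_3]+[C_2]\big)+4.
\]
Theorem~\ref{thm:sym} gives for the dual pair
\[
\ochi^{\pr}\big(V_f,C_3^{10}\rtimes\mathfrak A_5\big)=-4[\mathfrak A_5]-148.
\]
The orbifold Euler characteristic retains only the combination $-4\cdot5-148=-168$.

Finally, take the degenerate polynomial \eqref{eq:fK} with $K=\mathfrak A_5$. The computation in the proof of Theorem~\ref{thm:class} shows that the coefficient of $[\mathfrak A_5]$ in $\pi(\Delta(f,K))$ is $-3(60-1)=-177$. So the non-degeneracy assumption cannot be dropped from the first part of Theorem~\ref{thm:sym}, although \eqref{eq:intro} holds for this pair.

\begin{thebibliography}{99}\itemsep=0pt\small
\bibitem{BI} Basalaev A., Ionov A., Mirror map for Fermat polynomial with non-abelian group of symmetries, arXiv:2103.16884.
\bibitem{BH2} Berglund P., Henningson M., Landau--Ginzburg orbifolds, mirror symmetry and the elliptic genus, \emph{Nuclear Phys.~B} \textbf{433} (1995), 311--332.
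\bibitem{BH1} Berglund P., H\"ubsch T., A generalized construction of mirror manifolds, \emph{Nuclear Phys.~B} \textbf{393} (1993), 377--391.
\bibitem{CJMPW} Clawson A., Johnson D., Morais D., Priddis N., White C.B., Mirror map for Landau--Ginzburg models with nonabelian groups, arXiv:2302.02782.
\bibitem{DL} Dade E., Loukaki M., Linear limits of irreducible characters, arXiv:math/0412385.
\bibitem{tD} tom Dieck T., Transformation groups and representation theory, \emph{Lecture Notes in Math.}, Vol.~766, Springer, 1979.
\bibitem{EG-MMJ} Ebeling W., Gusein-Zade S.M., Orbifold Euler characteristics for dual invertible polynomials, arXiv:1107.5542.
\bibitem{EG-IMRN} Ebeling W., Gusein-Zade S.M., A version of the Berglund--H\"ubsch--Henningson duality with non-abelian groups, arXiv:1807.04097.
\bibitem{EG-loop} Ebeling W., Gusein-Zade S.M., On the orbifold Euler characteristics of dual invertible polynomials with non-abelian symmetry groups, arXiv:1811.05781.
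\bibitem{EG} Ebeling W., Gusein-Zade S.M., Dual invertible polynomials with permutation symmetries and the orbifold Euler characteristic, \emph{SIGMA} \textbf{16} (2020), 051, arXiv:1907.11421.
\bibitem{EG-levels} Ebeling W., Gusein-Zade S.M., Mirror symmetry on levels of non-abelian Landau--Ginzburg orbifolds, arXiv:2204.02069.
\bibitem{GT} Gomi K., Thiang G.C., Crystallographic T-duality, arXiv:1806.11385.
\bibitem{GLM} Gusein-Zade S.M., Luengo I., Melle-Hern\'andez A., The universal Euler characteristic of $V$-manifolds, arXiv:1804.08385.
\bibitem{KS} Kreuzer M., Skarke H., On the classification of quasihomogeneous functions, \emph{Comm. Math. Phys.} \textbf{150} (1992), 137--147.
\bibitem{Sch} Schneider A., Equivariant T-duality of locally compact abelian groups, arXiv:0906.3734.
\end{thebibliography}

\end{document}
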